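\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\title[Essential dimension and Lipschitz density]{Essential Nagata Dimension and Density of Lipschitz Mappings in Sobolev Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\B}{\mathbb B}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\sloppy

\begin{abstract}
Let $X$ be a bounded doubling space with the $p$-Poincar\'e inequality and let $p\leq n$. We prove that $\lip(X,Y)$ is dense in $N^{1,p}(X,Y)$ for every Lipschitz $(n-1)$-connected space $Y$ if and only if the tangent cones at almost every point of $X$ have topological dimension at most $n$. This condition is strictly weaker than the bound on the Nagata dimension assumed by Haj\l{}asz and Schikorra, and the range $p\leq n$ is sharp. If the condition fails, then density fails for all $p\leq n+1$, for one fixed Lipschitz $(n-1)$-connected target with trivial Lipschitz homotopy groups.
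\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

Whether a Sobolev mapping between compact manifolds can be approximated by smooth, or equivalently Lipschitz, mappings is a topological question. It was settled in the works of Schoen and Uhlenbeck \cite{SU}, Bethuel and Zheng \cite{BZ}, Bethuel \cite{Be}, and Hang and Lin \cite{HaL}. Heinonen, Koskela, Shanmugalingam and Tyson \cite{HKST} asked what remains of this theory for mappings between metric spaces. We begin with their setting.

Throughout the paper $(X,d,\mu)$ is a bounded metric space with a Borel regular doubling measure that is positive and finite on balls. Let $V$ be a real Banach space and $1\leq p<\infty$. A Borel function $g\geq 0$ is an {\em upper gradient} of $u:X\to V$ if $\|u(x)-u(y)\|\leq\int_\gamma g$ whenever $\gamma$ is a rectifiable curve from $x$ to $y$. The space $N^{1,p}(X,V)$ consists of the mappings for which the norm $\|u\|_p+\inf_g\|g\|_p$ is finite. We say that $X$ {\em supports the $p$-Poincar\'e inequality} if for some $C,\sigma\geq1$
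$$
\frac1{\mu(B)}\int_B|u-u_B|\,d\mu\leq C(\diam B)\Big(\frac1{\mu(\sigma B)}\int_{\sigma B}g^p\,d\mu\Big)^{1/p}
$$
for all balls $B$, integrable functions $u$, and upper gradients $g$ of $u$. In that case, by \cite[Proposition~4.6]{HKST}, every $u\in N^{1,p}(X,V)$ with an upper gradient $g\in L^p$ satisfies
\begin{equation}
\label{pointwise}
\|u(x)-u(y)\|\leq Cd(x,y)\big((\mathcal Mg^p(x))^{1/p}+(\mathcal Mg^p(y))^{1/p}\big)
\end{equation}
outside a null set, where $\mathcal M$ is the maximal operator.

Given a separable metric space $Y$, we embed it isometrically into a Banach space $V$ and let $N^{1,p}(X,Y)\subset N^{1,p}(X,V)$ be the set of $Y$-valued mappings, with the induced metric. Density of the Lipschitz mappings $\lip(X,Y)$ may depend on the embedding \cite{H3}. The positive results below hold for every embedding.

Haj\l{}asz \cite{H2} proved that for a finite polyhedron $Y$ density holds for all $X$ with the $p$-Poincar\'e inequality exactly when $\pi_1(Y)=\ldots=\pi_{[p]}(Y)=0$. For general targets there are two analogues of this condition. The Lipschitz homotopy group $\pi_k^{\lip}(Y)$ of \cite{DHLT} is trivial if every Lipschitz map $\Sph^k\to Y$ has a Lipschitz extension to $\B^{k+1}$. The space $Y$ is {\em Lipschitz $n$-connected} \cite{LS} if there is $\gamma$ such that, for $0\le k\leq n$, every $L$-Lipschitz map $\Sph^k\to Y$ has a $\gamma L$-Lipschitz extension.

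Haj\l{}asz and Schikorra \cite{HS} showed that the first notion is too weak. For $n\geq2$ they found a compact set $Z\subset\R^{n+1}$ with trivial Lipschitz homotopy groups such that $\lip(\Sph^n,Z)$ is not dense in $W^{1,n}(\Sph^n,Z)$. For the second notion they obtained a positive result. It involves the {\em Nagata dimension} $\dim_NX$, the least $n$ such that, for some $C$ and all $s>0$, $X$ has a cover by sets of diameter at most $Cs$ with no ball of radius $s$ meeting more than $n+1$ of them.

\begin{theorem}[\cite{HS}]
\label{HS}
If $X$ supports the $p$-Poincar\'e inequality, $\dim_NX\leq n$, and $Y$ is Lipschitz $(n-1)$-connected, then $\lip(X,Y)$ is dense in $N^{1,p}(X,Y)$.
\end{theorem}

The Nagata dimension enters through the extension theorem of Lang and Schlichenmaier \cite{LS}, and it does not take the measure into account. Our aim is to find the condition on $X$ that is actually responsible for density.

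\begin{definition}
The {\em essential Nagata dimension} $\dim_\mu X$ is the least integer $n$ such that $X$ is covered, up to a null set, by countably many sets of Nagata dimension at most $n$.
\end{definition}

Clearly $\dim_\mu X\leq\dim_NX<\infty$. The gap can be arbitrarily large: in Section~\ref{filling} we describe, for every $\nu\geq2$, a compact space with the $1$-Poincar\'e inequality such that $\dim_\mu X=1$ and $\dim_NX=\nu$. The essential dimension can be read off from the pointed Gromov--Hausdorff tangent cones.

\begin{proposition}
\label{tangent}
We have $\dim_\mu X\leq n$ if and only if, for almost every $x\in X$, all tangent cones of $X$ at $x$ have topological dimension at most $n$.
\end{proposition}

Here is our first main result. It puts no restriction on $\dim_NX$.

\begin{theorem}
\label{density}
Suppose that $X$ supports the $p$-Poincar\'e inequality, $1\leq p\leq n$, and $\dim_\mu X\leq n$. If $Y$ is Lipschitz $(n-1)$-connected, then $\lip(X,Y)$ is dense in $N^{1,p}(X,Y)$. Moreover, the approximating mappings can be chosen to agree with the given one outside sets of arbitrarily small measure.
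\end{theorem}

The second main result shows that the hypothesis on the dimension is necessary for each individual space $X$.

\begin{theorem}
\label{necessity}
For every $n\geq1$ there is a closed set $Y_n\subset c_0$ such that
\begin{itemize}
\item $Y_n$ is Lipschitz $(n-1)$-connected;
\item $\pi_k^{\lip}(Y_n)=0$ for all $k\geq0$;
\item if $X$ supports the $p$-Poincar\'e inequality, $1\leq p\leq n+1$, and $\dim_\mu X>n$, then $\lip(X,Y_n)$ is not dense in $N^{1,p}(X,Y_n)$, whichever isometric embedding of $Y_n$ is used.
\end{itemize}
\end{theorem}

Applying Theorem~\ref{necessity} to $Y_{m-1}$ when $m=\dim_\mu X>n$, we obtain a characterization.

\begin{corollary}
\label{iff}
Suppose that $X$ supports the $p$-Poincar\'e inequality, $n\geq1$, and $1\leq p\leq\max\{n,\dim_\mu X\}$. Then $\lip(X,Y)$ is dense in $N^{1,p}(X,Y)$ for every Lipschitz $(n-1)$-connected space $Y$ if and only if $\dim_\mu X\leq n$.
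\end{corollary}

It is natural to ask whether Theorem~\ref{density} holds for all $p$. It fails for every $p>n$, even though the sphere $\Sph^n$ is Lipschitz $(n-1)$-connected.

\begin{theorem}
\label{range}
For all $p>n\geq1$ there is a compact space $X$ supporting the $1$-Poincar\'e inequality, with $\dim_\mu X=1$ and $\dim_NX=n+1$, such that $\lip(X,\Sph^n)$ is not dense in $N^{1,p}(X,\Sph^n)$.
\end{theorem}

Together these results determine, for every exponent, how much connectivity is needed in terms of the two dimensions.

\begin{corollary}
\label{optimal}
Let $n\geq1$ and $1\leq m\leq\nu$ be integers and let $1\leq p<\infty$. Then $\lip(X,Y)$ is dense in $N^{1,p}(X,Y)$ for all Lipschitz $(n-1)$-connected $Y$ and all $X$ with the $p$-Poincar\'e inequality, $\dim_\mu X\leq m$ and $\dim_NX\leq\nu$, if and only if
$$
n\geq\min\{\nu,\max\{m,p\}\}.
$$
\end{corollary}

Indeed, sufficiency follows from Theorems~\ref{HS} and~\ref{density}. If the inequality fails, then $n<\nu$. For $p>n$ we use Theorem~\ref{range}. For $p\leq n$ we have $n<m$, and we use Theorem~\ref{necessity} with $X=[0,1]^{n+1}$.

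\begin{remark}
A compact $RCD(K,N)$ space, $N<\infty$, is doubling and supports the $1$-Poincar\'e inequality \cite{Ra}. At almost every point its only tangent cone is $\R^k$, for a fixed integer $k\leq N$ \cite{MN,BS}. Thus $\dim_\mu X=k$, and Corollary~\ref{iff} applies with no reference to $N$ or to the singular set. For example, the Heisenberg group $\mathbb H_n$ is Lipschitz $(n-1)$-connected \cite{WY}, so $\lip(X,\mathbb H_n)$ is dense in $N^{1,p}(X,\mathbb H_n)$ whenever $k,p\leq n$.
\end{remark}

\begin{remark}
The set $Z$ of \cite{HS} is not Lipschitz $0$-connected, and it concerns one domain and one exponent. The space $Y_n$ works for all domains with $\dim_\mu X>n$ and all $p\leq n+1$. For $X=\Sph^{n+1}$ it misses the hypothesis of Theorem~\ref{HS} only by the lack of a linear bound for fillings of $n$-spheres. On the other hand, $Y_n$ is infinite dimensional. A compact version is given in Remark~\ref{compact}.
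\end{remark}

\begin{remark}
We do not obtain a criterion for an individual space $X$ when $\dim_NX>n$ and $p>\max\{n,\dim_\mu X\}$.
\end{remark}

Balls are closed, and $|\nabla f|(x)=\limsup_{y\to x}\|f(y)-f(x)\|/d(x,y)$. This is an upper gradient of $f$ if $f$ is locally Lipschitz. The letters $C$ and $c$ stand for positive constants that may vary from line to line. Proposition~\ref{tangent} is proved in Section~\ref{dimension} and Theorem~\ref{density} in Section~\ref{proof}. Section~\ref{examples} contains the proofs of Theorems~\ref{necessity} and~\ref{range}.

\section{Proof of Proposition~\ref{tangent}}
\label{dimension}

Fix $n$. An {\em $a$-chain} is a finite sequence of points with consecutive distances at most $a$. We say that a subset $A$ of a metric space is {\em of type $(a,b)$} if $A=A^0\cup\ldots\cup A^n$, where every $a$-chain contained in one of the sets $A^i$ has diameter at most $b$. The maximal $a$-chain connected subsets of the $A^i$ will be called {\em pieces}. We need four standard facts.

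\begin{itemize}
\item[(T1)] $\dim_NA\leq n$ if and only if there is $c>0$ such that $A$ is of type $(cs,s)$ for all $s>0$. If $A$ is bounded, small $s$ suffice.
\item[(T2)] If $A$ is of type $(a,b)$ and $2\delta<a$, then $\{\dist(\cdot,A)<\delta\}$ is of type $(a-2\delta,b+2\delta)$.
\item[(T3)] If $A$ is of type $(a,b)$, $A'$ is of type $(a',b')$, and $a'\geq b+2a$, then $A\cup A'$ is of type $(a,b'+2b+2a)$.
\item[(T4)] A set of type $(a,b)$ carries a partition of unity $\{\psi_k\}$, indexed by the pieces, such that at most $n+1$ functions are positive at any point, $\diam\{\psi_k>0\}\leq a+b$, and $\sum_k|\psi_k(x)-\psi_k(y)|\leq C(n)d(x,y)/a$.
\end{itemize}

Here (T1) is \cite[Proposition~2.5]{LS} and (T2) is immediate. For (T3), note that the points of $(A')^i$ on an $a$-chain in $A^i\cup(A')^i$ form an $a'$-chain. For (T4), divide the functions $(a/2-\dist(\cdot,P))^+$, where $P$ is a piece, by their sum. In particular, the bound $\dim_N\leq n$ passes to closures and to finite unions.

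We will also use the following consequence of the doubling condition. If $x$ is a density point of $E$, then
\begin{equation}
\label{dense}
\sup_{y\in B(x,r)}\dist(y,E)=o(r)\quad\text{as $r\to0$.}
\end{equation}

A tangent cone at $x$ is a complete space $(Z,z)$ that is the pointed Gromov--Hausdorff limit of $X_i=(X,d/r_i,x)$ for some $r_i\to0$. We regard $Z$ and the $X_i$ as subsets of one metric space, in which the base points converge to $z$ and $X_i\to Z$ in the Hausdorff sense on bounded sets. Since $X$ is doubling, tangent cones are proper, and every sequence $r_i\to0$ has a subsequence that produces one.

The gluing argument below is modeled on that of Buyalo and Lebedeva \cite{BL}. See also \cite{LR}, where the Nagata dimension is computed under uniform convergence to tangents.

\begin{proof}[Proof of Proposition~\ref{tangent}]
If $\dim_\mu X\leq n$, then almost every $x$ is a density point of a closed set $E$ with $\dim_NE\leq n$. By \eqref{dense}, (T1) and (T2), each ball in a tangent cone at $x$ is of type $(cs/2,2s)$ for all $s$. Since the Nagata dimension bounds the topological dimension \cite[2.2]{LS}, the cone has dimension at most $n$.

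Conversely, call $x$ {\em good} if all tangent cones at $x$ have dimension at most $n$. We claim that for a good point $x$ and $\eta>0$ there is $c>0$ such that $B(x,r)$ is of type $(cr,\eta r)$ for all $r<c$. Otherwise there are $r_i\to0$ such that the unit ball of $X_i$ is not of type $(1/i,\eta)$, and we may assume that $X_i\to(Z,z)$. The compact set $B(z,2)\subset Z$ has dimension at most $n$. Hence it is covered by $n+1$ finite families, each consisting of disjoint compact sets of diameter at most $\eta/2$, see \cite{Os}. Thus it is of type $(a,\eta/2)$ for some $a>0$, and (T2) gives a contradiction.

By the doubling condition there is $M$ such that every $r$-separated set splits into $M$ classes in which all distances exceed $4r$. For a good point $x$ we can choose successively positive rationals $\eta_0=1$, $\eta_l\leq\eta_{l-1}/10$, and then $r_0$, so that
$$
B(x,r)\text{ is of type }(10\eta_lr,\eta_{l-1}r)\quad\text{for $r<r_0$ and $l=1,\ldots,M$.}
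$$
There are only countably many choices. It therefore suffices to show that the set $E$ of points with a given choice satisfies $\dim_NE\leq n$.

Let $r<r_0$. Split a maximal $r$-separated subset of $E$ into $M$ classes as above, and let $A_l$ be the union of the balls of radius $r$ centered in the $l$th class. Then $A_l$ is of type $(10\eta_lr,\eta_{l-1}r)$. By (T3) and downward induction on $l$, the set $A_l\cup\ldots\cup A_M$ is of type $(\eta_Mr,2\eta_{l-1}r)$. Hence $E$ is of type $(\eta_Mr,2r)$ for all $r<r_0$, and (T1) applies.
\end{proof}

\section{Proof of Theorem~\ref{density}}
\label{proof}

The extension theorem of \cite{LS} is not available under our assumptions. We replace it by the next result, in which a small part of the domain of $f$ is discarded and the gradient of the extension is controlled only in $L^p$.

\begin{proposition}
\label{extension}
Let $X$ be compact, $\dim_\mu X\leq n$, $1\leq p\leq n$, and let $Y\subset V$ be Lipschitz $(n-1)$-connected. Let $F\subset X$ be closed, $\mu(F)>0$, and let $f:F\to V$ be an $L$-Lipschitz map such that $f^{-1}(Y)$ is dense in $F$. Then for every $\eps>0$ there are a compact set $K\subset F$ with $\mu(F\setminus K)<\eps$ and a Lipschitz map $v:X\to V$ such that $v=f$ on $K$, $v(X\setminus K)\subset Y$, and
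$$
\diam v(X)\leq CL\diam X,\qquad \int_{X\setminus K}|\nabla v|^p\,d\mu\leq CL^p\mu(X\setminus K).
$$
The constant $C$ depends only on $n$, the doubling constant, and the connectivity constant of $Y$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{density}]
We use the usual truncation, as in \cite{HS}. Let $u\in N^{1,p}(X,Y)$ have an upper gradient $g\in L^p$. By \eqref{pointwise} and the weak type estimate for $\mathcal M$, there are closed sets $F_t\subset X$ such that $u:F_t\to Y$ is $Ct$-Lipschitz and $t^p\mu(X\setminus F_t)\to0$ as $t\to\infty$.

The completion of $X$, with the measure $A\mapsto\mu(A\cap X)$, is compact and doubling, and its essential dimension is at most $n$. Apply Proposition~\ref{extension} there, with $\eps=t^{-p-1}$, to the continuous extension of $u|_{F_t}$ to the closure of $F_t$. Restricting to $X$, we get $v_t\in\lip(X,Y)$ and closed sets $K_t\subset F_t$ such that $v_t=u$ on $K_t$, $\sup\|v_t\|=O(t)$, and
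$$
t^p\mu(X\setminus K_t)+\int_{X\setminus K_t}|\nabla v_t|^p\,d\mu\to0.
$$
Hence $v_t\to u$ in $L^p$. The function $(g+|\nabla v_t|)\chi_{X\setminus K_t}$ is a $p$-weak upper gradient of $u-v_t$ and it tends to zero in $L^p$. Since weak upper gradients define the same norm \cite{book}, $v_t\to u$ in $N^{1,p}$.
\end{proof}

In the rest of this section we prove Proposition~\ref{extension}. We write $\zeta(t)=\min\{1,(t-1)^+\}$. For a countable set $I$, let $\Delta^k$ be the set of nonnegative unit vectors in $\ell^1(I)$ with at most $k+1$ nonzero coordinates. It is the $k$-skeleton of the simplex with vertices $e_i$, $i\in I$. The norm of $\ell^1(I)$ is denoted by $|\cdot|$.

\subsection{A partition of unity}

Call a compact set $K$ {\em thin} if there is a closed set $E\supset K$ such that $\dim_NE\leq n$ and
\begin{equation}
\label{thin}
\dist(x,E)=o(\dist(x,K))\quad\text{uniformly as $\dist(x,K)\to0$.}
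\end{equation}
Since $\dim_\mu X\leq n$, there are closed sets $E$ of nearly full measure with $\dim_NE\leq n$. By \eqref{dense} and Egorov's theorem, every Borel set contains thin compact subsets of nearly the same measure.

Fix a nonempty thin set $K\subset F$ with $\mu(F\setminus K)<\eps$. Put $\Omega=X\setminus K$ and $\rho=\dist(\cdot,K)$. We may assume that $\Omega\neq\emptyset$, so $\mu(\Omega)>0$.

\begin{lemma}
\label{whitney}
There are a locally finite partition of unity $\Phi=(\phi_i)_{i\in I}$ on $\Omega$, points $x_i\in\Omega$, and numbers $A,\delta>0$ such that
\begin{itemize}
\item[(a)] $d(x,x_i)\leq\rho(x)/2$ if $\phi_i(x)>0$;
\item[(b)] $\Phi(x)$ has at most $N$ nonzero coordinates, and at most $n+1$ if $\rho(x)<\delta$;
\item[(c)] $|\Phi(x)-\Phi(y)|\leq Ad(x,y)/\rho(x)$ if $d(x,y)\leq\rho(x)/2$;
\item[(d)] $\int_\Omega(\rho|\nabla\Phi|)^p\,d\mu\leq C\mu(\Omega)$.
\end{itemize}
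Here $N$ and $C$ depend only on $n$ and the doubling constant.
\end{lemma}

\begin{proof}
Equip $\Omega$ with the distance ratio metric
$$
D(x,y)=\log\Big(1+\frac{d(x,y)}{\min\{\rho(x),\rho(y)\}}\Big).
$$
The triangle inequality follows from $\rho(y)\leq\rho(x)+d(x,y)$, and so does the bound $D(x,y)\geq|\log(\rho(x)/\rho(y))|$.

Let $E$ be as in \eqref{thin} and let $E_j=E\cap\{2^{-j}\leq\rho<2^{1-j}\}$. On $E_j$ we have $\log(1+2^{j-1}d)\leq D\leq2^jd$, and different sets $E_j$ with indices of the same parity are at $D$-distance at least $\log2$. Hence both $\bigcup_jE_{2j}$ and $\bigcup_jE_{2j+1}$ are of type $(cs,s)$ in the metric $D$ for all small $s$. By (T3), $E\setminus K$ is of type $(a,1/10)$ for some $0<a<1/10$.

By \eqref{thin}, the $D$-distance from $x$ to $E\setminus K$ tends to zero with $\rho(x)$. So for some $\delta_0>0$ the set $\{0<\rho<\delta_0\}$ is of type $(a/2,1/5)$. Now (T4) gives a partition of unity $\Phi''$ on this set. It has multiplicity at most $n+1$, it is Lipschitz with respect to $D$, and its supports have $D$-diameter at most $1/4$. Thus it satisfies (a) and (c), with $x_i$ any point at which the $i$th function is positive. It is locally finite because $D$-bounded sets are totally bounded.

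Let $\Phi'$ be a standard Whitney partition of unity on $\Omega$, see \cite[Section~4.1]{book}. It satisfies (a) and (c), and both its multiplicity and the constant in (c) depend only on the doubling constant. For $\delta<\delta_0/4$ put $\chi=\zeta(\rho/\delta)$ and $\Phi=(\chi\Phi',(1-\chi)\Phi'')$. Then (a), (b) and (c) hold, with $A$ independent of $\delta$. Moreover
$$
\int_\Omega(\rho|\nabla\Phi|)^p\,d\mu\leq C\mu(\Omega)+A^p\mu(\{0<\rho\leq2\delta\}),
$$
which gives (d) for small $\delta$.
\end{proof}

\subsection{An extension with singularities}

We push $\Phi$ into $\Delta^n$ by a random projection, in the spirit of \cite{FF,HL}. For Euclidean domains, Sobolev extensions into Lipschitz connected spaces were constructed by Zimmerman \cite{Zi}.

Let $J\subset I$ be a nonempty finite set containing every $i$ such that $\phi_i\not\equiv0$ on $\{\rho\geq\delta\}$. Let $\omega_i$, $i\in J$, be independent and uniformly distributed in $[1,2]$, and let $\omega_i=1$ for $i\notin J$. For $a\in\Delta^{N-1}$ let $\lambda(a)$ be the $(n+2)$nd largest of the numbers $\omega_ia_i$, with $\lambda=0$ on $\Delta^n$, and put
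$$
T(a)=\big((a_i-\lambda(a)/\omega_i)^+\big)_{i\in I}.
$$
The map $T$ is $C$-Lipschitz and it is the identity on $\Delta^n$. The support of $T(a)$ is contained in that of $a$ and has at most $n+1$ elements. Define
$$
\tau=|T\circ\Phi|,\qquad S=\{\tau=0\},\qquad w=\frac{T\circ\Phi}{\tau}:\Omega\setminus S\to\Delta^n.
$$
On $\{0<\rho<\delta\}$ we have $\tau=1$ and $w=\Phi$, so $S$ is compact. Also $|\nabla\tau|\leq C|\nabla\Phi|$ and $|\nabla w|\leq C|\nabla\Phi|/\tau$.

Fix $x$ with $\rho(x)\geq\delta$ and let $a=\Phi(x)$. The largest of the numbers $\omega_ia_i$ is at least $1/N$, and it exceeds $\lambda(a)$ by at most $2\tau(x)$. So if $\tau(x)<t\leq1/(4N)$, there are $n+2$ indices with $a_i\geq1/(4N)$ for which the numbers $\omega_ia_i$ lie within $2t$ of each other. This has probability at most $Ct^{n+1}$. Since $p\leq n$, the expectation of $\tau(x)^{-p}$ is at most $C$. By Fubini's theorem and (d) we can fix $\omega$ so that
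\begin{equation}
\label{FF}
\int_\Omega\tau^{-p}\,d\mu<\infty,\qquad \int_{\Omega\setminus S}(\rho|\nabla w|)^p\,d\mu\leq C\mu(\Omega).
\end{equation}
In particular $\mu(S)=0$.

Choose $z_i\in f^{-1}(Y)$ with $d(z_i,x_i)\leq2\rho(x_i)$. There is a map $h:\Delta^n\to Y$ such that $h(e_i)=f(z_i)$ and
\begin{equation}
\label{h}
\|h(a)-h(b)\|\leq C|a-b|\diam\{f(z_i):\,a_i+b_i>0\}.
\end{equation}
As in \cite{LS}, it is built by induction over the skeleta. If \eqref{h} holds on $\Delta^{k-1}$, $k\leq n$, then Lipschitz connectivity extends $h$ to each $k$-simplex so that \eqref{h} holds on that simplex. Let $a,b\in\Delta^k$. If their supports are disjoint, then $|a-b|=2$, and we compare $h(a)$ and $h(b)$ with values at vertices. Otherwise we move the mass of $a$ that lies outside the support of $b$ to a common vertex. This gives a point $a'$ of the common face with $|a-a'|\leq2|a-b|$, and we compare with $h(a')$. In both cases \eqref{h} follows.

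Let $v_0=f$ on $K$ and $v_0=h\circ w$ on $\Omega\setminus S$. By (a), $d(x,z_i)\leq4\rho(x)$ when $\phi_i(x)>0$. Therefore, for $x,y\in\Omega\setminus S$ with $d(x,y)\leq\rho(x)/2$, and for $z\in K$,
$$
\|v_0(x)-v_0(y)\|\leq CL\rho(x)|w(x)-w(y)|,\qquad \|v_0(x)-f(z)\|\leq CLd(x,z).
$$
Together with (c) and \eqref{FF}, these estimates show that
\begin{equation}
\label{v0}
v_0\text{ is Lipschitz on }\{\rho<\delta\},\qquad \int_{\Omega\setminus S}|\nabla v_0|^p\,d\mu\leq CL^p\mu(\Omega).
\end{equation}

\subsection{Removal of the singularities}

\begin{lemma}
\label{removal}
For every $\epsilon>0$ there are a compact set $G$ with $S\subset G\subset\Omega$ and a locally Lipschitz map $\tilde w:\Omega\to\Delta^n$ such that $\tilde w=w$ on $\Omega\setminus G$ and $\int_G|\nabla\tilde w|^p\,d\mu\leq C\epsilon$.
\end{lemma}

The lemma implies Proposition~\ref{extension}. Indeed, let $v=f$ on $K$ and $v=h\circ\tilde w$ on $\Omega$. Since $v=v_0$ near $K$, the map $v$ is locally Lipschitz on the compact space $X$, hence Lipschitz. By \eqref{h}, the map $h$ is $CL\diam X$-Lipschitz. This gives the bound on $\diam v(X)$, and for small $\epsilon$ the integral estimate follows from \eqref{v0}.

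For $p<n$ the lemma can be proved by the method of \cite{BZ,H1,H2}, which alters $w$ on the preimage of a small disc. For $p=n$ the cost of this alteration does not tend to zero. We use the bound on $\dim_\mu X$ once more to disconnect the preimage, and we alter $w$ only on a small part of it.

\begin{proof}[Proof of Lemma~\ref{removal}]
Let $P\subset\Delta^n$ be the finite complex of vectors supported in $J$. We have $w\in P$ on $\{0<\tau<1\}$. By (a), for small $\delta'>0$ the compact set $R=\{\rho\geq\delta'\}$ has positive measure and contains both $w^{-1}(P)$ and $\{\tau<1\}$. The functions $|\nabla\tau|$ and $\tau|\nabla w|$ are bounded on $R$, so $|\nabla w|\in L^p(R)$.

\smallskip
{\em Step 1. Deformations of $P$.} Fix a vertex $o$ of $P$, and call an $n$-simplex of $P$ {\em free} if it does not contain $o$. The union $P_0$ of all other simplices of $P$ is star-shaped with respect to $o$. We identify each free simplex affinely with a fixed simplex in $\R^n$ containing $\B^n(0,10)$, and we write $D(y,r)$ for the union of the copies of $\B^n(y,r)$ in all free simplices.

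Let $|y|\leq2$, $r\leq1$, and $P_{y,r}=P\setminus\operatorname{int}D(y,r)$. Push $P_{y,r}$ radially away from $y$ onto $P_0$, and then contract $P_0$ linearly. This gives a homotopy $H_{y,r}:P_{y,r}\times[0,1]\to P_{y,r}$ with $H_{y,r}(a,1)=a$ and $H_{y,r}(a,0)=o$. It is $C/r$-Lipschitz in the first variable and $C$-Lipschitz in the second. Let $\pi_{y,r}:\Delta^n\to\Delta^n$ be the identity outside $D(y,r)$, and on each of the discs put
$$
\pi_{y,r}(y+tr\theta)=H_{y,r}\big(y+r\theta,(2t-1)^+\big),\qquad|\theta|=1,\quad0\leq t\leq1.
$$
Then $\pi_{y,r}$ is $C/r$-Lipschitz and $\pi_{y,r}(P)\subset P_{y,r}$.

\smallskip
{\em Step 2. Linearization near a thin set.} Choose a nonempty thin set $K'\subset R\setminus S$ with $\int_{R\setminus K'}|\nabla w|^p\,d\mu<\epsilon$, and let $\rho'=\dist(\cdot,K')$. The map $w$ is Lipschitz near $K'$. By \eqref{thin} and (T2), there is $0<c'<1/4$ such that $\{\rho'<3s\}$ is of type $(c's,s/4)$ for all small $s$. Let $\{\psi_k\}$ be the finite partition of unity on this set given by (T4). Its supports have diameter at most $s/2$. Pick $q_k$ with $\psi_k(q_k)>0$ and put $\bar w=\sum_k\psi_kw(q_k)$. Then $|\bar w-w|/s$ and $|\nabla\bar w|$ are bounded independently of $s$.

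Given $|y|\leq1$ and $r\leq1$, let $\kappa:\Delta^n\to[0,1]$ be a $C/r$-Lipschitz function that equals $1$ on $D(y,2r)$ and $0$ outside $D(y,3r)$. Define
$$
w_1=w+\big(1-\zeta(\rho'/s)\big)\kappa(w)(\bar w-w),
$$
$$
W=w^{-1}(D(y,3r)),\qquad W_s=W\cap\{\rho'\leq2s\}.
$$
Let $s$ be small compared with $r$. If $x\in W_s$, then all $w(q_k)$ with $\psi_k(x)>0$ lie in the same free simplex as $w(x)$. Hence $w_1:\Omega\setminus S\to\Delta^n$ is locally Lipschitz and equals $w$ outside the compact set $W_s$. On $W_s$ it differs from $w$ by at most $r/2$ in the coordinates of the simplex, and $|\nabla w_1|\leq M$ there. The constant $M$ depends on $K'$ and $w$, but not on $y$, $r$, $s$.

Now fix $r$ so small that $M^pr^n\mu(X)<\epsilon$. A given point belongs to $W$ for at most the fraction $(3r)^n$ of all $y\in\B^n(0,1)$. We can therefore fix $y$ with
$$
M^p\mu(W)\leq C\epsilon,\qquad\int_{W\setminus K'}|\nabla w|^p\,d\mu\leq Cr^n\epsilon.
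$$
Since $\mu(W_s\setminus K')\to0$ as $s\to0$, we can then fix $s$ so that
\begin{equation}
\label{w1}
\int_{W_s}|\nabla w_1|^p\,d\mu\leq C\epsilon,\qquad\int_{W\setminus K'}|\nabla w_1|^p\,d\mu\leq Cr^n\epsilon.
\end{equation}

\smallskip
{\em Step 3. Splitting the preimage of a disc.} Let $\Lambda\subset\R^n$ be the union of the convex hulls of all sets of at most $n$ points $w(q_k)$ that lie in one free simplex. It is a compact null set. So for some $0<r'\leq r/2$, at least half of the points $y'\in\B^n(y,r)$ satisfy $\dist(y',\Lambda)>r'$. The set $Z=w_1^{-1}(D(y',r'))$ is contained in $w^{-1}(D(y,2r))$. By averaging and \eqref{w1} we can fix such a point $y'$ with
\begin{equation}
\label{tube}
\int_{Z\setminus K'}|\nabla w_1|^p\,d\mu\leq C(r')^n\epsilon.
\end{equation}

On $Z\cap\{\rho'<s\}$ we have $\bar w=w_1\notin\Lambda$. Hence exactly $n+1$ of the functions $\psi_k$ are positive at each point of this set. As no more than $n+1$ are ever positive, the set of their indices is locally constant there.

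Let $Z_0$ be the union of those sets $Z\cap\{\psi_{k_0}\cdots\psi_{k_n}>0\}$, with distinct $k_0,\ldots,k_n$, that meet $K'$. Then
$$
Z\cap K'\subset Z_0\subset\{\rho'\leq s/2\},
$$
and so $Z_0$ is both open and closed in $Z$. Thus $Z_0$ and $Z_1=Z\setminus Z_0$ are disjoint and closed in $\Omega\setminus S$. Put $w_2=w_1$ outside $Z_1$, and $w_2=\pi_{y',r'}\circ w_1$ outside $Z_0$. The two definitions agree where both apply, so $w_2$ is locally Lipschitz on $\Omega\setminus S$. Since $Z_1\cap K'=\emptyset$ and $p\leq n$, \eqref{tube} gives
\begin{equation}
\label{w2}
\int_{Z_1}|\nabla w_2|^p\,d\mu\leq C(r')^{n-p}\epsilon\leq C\epsilon.
\end{equation}

\smallskip
{\em Step 4. Contraction near $S$.} For small $t>0$ the set $\{\tau<3t\}$ is disjoint from $\{\rho'\leq2s\}$. Hence $w_2=\pi_{y',r'}\circ w\in P_{y',r'}$ on $\{0<\tau<3t\}$. Define
$$
\tilde w=\begin{cases}
o&\text{where }\tau<t,\\
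H_{y',r'}(w_2,\zeta(\tau/t))&\text{where }0<\tau<3t,\\
w_2&\text{where }\tau>2t.
\end{cases}
$$
This map is well defined and locally Lipschitz on $\Omega$. On $\{\tau\leq2t\}$ the function $\tau|\nabla\tilde w|$ is bounded independently of $t$. By \eqref{FF}, the integral of $|\nabla\tilde w|^p$ over this set is less than $\epsilon$ for small $t$. In view of \eqref{w1} and \eqref{w2}, the lemma holds with $G=W_s\cup Z_1\cup\{\tau\leq2t\}$.
\end{proof}

\section{Examples}
\label{examples}

The first two subsections prove Theorem~\ref{necessity}, and the third proves Theorem~\ref{range}.

\subsection{Construction of $Y_n$}

For $\xi\in\R^{n+1}$ let $\delta(\xi)=\dist(\xi,\Z^{n+1})$. For $0<t\leq1/10$ put
$$
G_t=\{(\xi,\eta)\in\R^{n+1}\times\R:\ \delta(\xi)\geq t\ \text{ or }\ \eta=0\}.
$$

\begin{lemma}
\label{Gt}
Let $1/t$ be an integer and $0\leq k\leq n-1$. Every $L$-Lipschitz map $f:\Sph^k\to G_t$ has a $CL$-Lipschitz extension $\bar f:\B^{k+1}\to G_t$ with $\sup|\bar f|\leq C\sup|f|$, where $C=C(n)$.
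\end{lemma}

\begin{proof}
We may assume $L>0$. By Kirszbraun's theorem $f$ has an $L$-Lipschitz extension $(\xi,\eta)$ to $\R^{k+1}$, with values in the convex hull of $f(\Sph^k)$. If $\sup|f|<t$, then $\eta\equiv0$ and we are done. Otherwise it suffices to correct this extension by moving its values a distance at most $Ct$.

Fix $\theta\in\R^{n+1}$ such that $1,\theta_1,\ldots,\theta_{n+1}$ are rationally independent. Let $\ell=t/M$, where $M=M(n)$ is a large integer. Take the standard triangulation of the cubical grid of mesh $\ell/L$ in $\R^{k+1}$. Round the values of $\xi$ at the vertices to $\ell(\Z^{n+1}+\theta)$ and interpolate affinely. This gives a $CL$-Lipschitz map $\xi_0$ with $|\xi_0-\xi|\leq C\ell\leq t/4$.

The image of a simplex under $\xi_0/\ell$ is the convex hull of at most $n+1$ points of $\Z^{n+1}+\theta$, and its diameter is at most $C$. It lies in a rational hyperplane translated by $\theta$, so it misses $\Z^{n+1}$. Up to integer translations there are finitely many such sets. Since $\Z^{n+1}\subset\ell\Z^{n+1}$, we conclude that $\delta(\xi_0)\geq ct$ for some $0<c=c(n)\leq1/4$.

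The function $e(\xi,\eta)=\min\{(t-\delta(\xi))^+,|\eta|\}$ vanishes exactly on $G_t$. Put
$$
\xi_1=\xi+\min\{1,2e(\xi,\eta)/t\}(\xi_0-\xi),\qquad\eta_1=(\sgn\eta)\big(|\eta|-2(t-\delta(\xi))^+\big)^+.
$$
The map $(\xi_1,\eta_1)$ is a $CL$-Lipschitz extension of $f$. If $e\geq t/2$, then $\xi_1=\xi_0$. If $\delta(\xi)>t/2$, then $\delta(\xi_1)\geq t/4$. In the remaining case $\eta_1=0$. Hence $(\xi_1,\eta_1)$ takes values in $G_{ct}$. Finally we compose it with
$$
(\xi,\eta)\mapsto\Big(\xi+e(\xi,\eta)\frac{\xi-z}{\max\{|\xi-z|,ct\}},\ \eta-e(\xi,\eta)\sgn\eta\Big),
$$
where $z$ is a lattice point nearest to $\xi$. This map is $C$-Lipschitz on $\R^{n+2}$, fixes $G_t$, and maps $G_{ct}$ into $G_t$.
\end{proof}

Let $(s_j,t_j)_{j\geq1}$ list all pairs in which $s$ is a positive rational and $1/t\geq10$ is an integer, each pair infinitely many times. Define
$$
Y_n=\{(y_j)_{j\geq1}:\ y_j=(\xi_j,\eta_j)\in s_jG_{t_j},\ y_j\to0\}.
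$$
With the supremum norm over all scalar coordinates, $Y_n$ is a closed subset of $c_0$.

Applying Lemma~\ref{Gt} to each block, we see that $Y_n$ is Lipschitz $(n-1)$-connected. The extension stays in $c_0$ because the blocks tend to zero uniformly on compact subsets of $c_0$.

We can contract $Y_n$ within itself by first scaling all $\eta_j$ to zero and then scaling all $\xi_j$ to zero. This homotopy is Lipschitz on bounded sets, so $\pi_k^{\lip}(Y_n)=0$ for all $k\geq0$.

The next lemma removes the dependence on the embedding. The idea of its proof goes back to Figiel \cite{Fi}.

\begin{lemma}
\label{figiel}
If $\iota:Y_n\to V$ is an isometric embedding and $u,v:X\to Y_n$, then every upper gradient of $\iota\circ u-\iota\circ v$ is an upper gradient of $u-v:X\to c_0$.
\end{lemma}

\begin{proof}
It suffices to show that for $a_1,\ldots,a_4\in Y_n$
$$
\|a_1-a_2-a_3+a_4\|\leq\|\iota a_1-\iota a_2-\iota a_3+\iota a_4\|.
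$$
Let $e$ be a coordinate vector of $c_0$ and $e^*$ the corresponding functional. The set $Y_n$ contains a line $b+\R e$ with $e^*(b)=0$. Put $b^\pm=b\pm Me$. For large $M$ we have $\|a_i-b^\pm\|=M\mp e^*(a_i)$.

Let $\lambda\in V^*$ have norm one and satisfy $\lambda(\iota b^+-\iota b^-)=2M$. The inequalities
$$
\lambda(\iota b^+-\iota a_i)\leq M-e^*(a_i),\qquad\lambda(\iota a_i-\iota b^-)\leq M+e^*(a_i)
$$
add up to an equality, so both are equalities. Hence
$$
e^*(a_1-a_2-a_3+a_4)=\lambda(\iota a_1-\iota a_2-\iota a_3+\iota a_4),
$$
and the claim follows.
\end{proof}

\subsection{Lack of density in $N^{1,p}(X,Y_n)$}

Let $m,k$ be positive integers. We call a ball $B=B(x,r)$ {\em $(m,k)$-thick} if there is a $1$-Lipschitz map $f:X\to\R^{n+1}$, with $|f|\leq r$ and $f=0$ outside $B$, that has the following property. Whenever $w:B\to\R^{n+1}$ is $k$-Lipschitz and $|w-f|\leq r/m$ on $B$, the open $r/k$-neighborhood of $w(B)$ contains a ball of radius $r/m$.

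\begin{lemma}
\label{thick}
If some tangent cone at $x$ has topological dimension greater than $n$, then there is $m$ such that, for every $k$, the point $x$ is the center of arbitrarily small $(m,k)$-thick balls.
\end{lemma}

\begin{proof}
Let $X_i=(X,d/r_i,x)\to(Z,z)$ with $\dim Z>n$. By the countable sum theorem, some ball centered at $z$ has dimension greater than $n$. After rescaling we may assume that it is $Z_0=B(z,1/4)\subset Z$.

By \cite[Theorem~VI.2]{HW}, there is a continuous map $\varphi:Z_0\to\R^{n+1}$ with a stable value $\xi_0$. This means that, for some $\beta>0$, every continuous map within uniform distance $\beta$ of $\varphi$ takes the value $\xi_0$. We approximate $\varphi$ by a Lipschitz map, extend it, cut it off, and multiply it by a small constant, changing $\xi_0$ and $\beta$ accordingly. In this way we may assume that $\varphi$ is $1$-Lipschitz on the space containing $Z$ and the $X_i$, that $|\varphi|\leq1$, and that $\varphi=0$ at distance more than $1/2$ from $z$.

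Let $m>2/\beta$. Suppose that, for some $k$ and infinitely many $i$, the ball $B(x,r_i)$ is not $(m,k)$-thick. Testing the definition with $f=r_i\varphi|_{X_i}$, we find $k$-Lipschitz maps $w_i$ on the unit balls of $X_i$ and points $\xi_i$ such that
$$
|w_i-\varphi|\leq1/m,\qquad|\xi_i-\xi_0|\leq1/m,\qquad|w_i-\xi_i|\geq1/k.
$$
Extend the $w_i$ to the ambient space with uniformly bounded Lipschitz constants. Along a subsequence, $w_i\to w$ uniformly on $Z_0$ and $\xi_i\to\xi$. The three inequalities pass to the limit on $Z_0$. Then $w+\xi_0-\xi$ is within $2/m$ of $\varphi$ and omits $\xi_0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{necessity}]
It remains to prove the last assertion. Let $\dim_\mu X>n$. By Proposition~\ref{tangent} and Lemma~\ref{thick}, there are an integer $m$ and a set $E$ of positive outer measure such that every point of $E$ is the center of arbitrarily small $(m,k)$-thick balls, for every $k$. Put $m'=(n+1)m$.

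\smallskip
{\em Step 1. The mapping.} Consider the periodic Lipschitz functions
$$
\psi_t(\xi)=\min\Big\{1,\frac{2\log^+(\delta(\xi)/t)}{\log(1/t)}\Big\}.
$$
They vanish where $\delta\leq t$ and equal $1$ where $\delta\geq\sqrt t$. The integral of $|\nabla\psi_t|^{n+1}$ over the unit cube is $O(\log^{-n}(1/t))$. So for each $i\geq1$ we can choose $t(i)$, with $1/t(i)\geq10$ an integer, such that
$$
\Theta_i=|\nabla\psi_{t(i)}|^{n+1}+\chi_{\{\psi_{t(i)}<1\}}\qquad\text{satisfies}\qquad\int_{[0,1]^{n+1}}\Theta_i\leq2^{-i}.
$$
Choose integers $k_i>\max\{i,2m'/t(i)\}$. By the Vitali covering theorem there is a countable family $\mathcal B_i$ of disjoint $(m,k_i)$-thick balls, of radii less than $1/i$, that covers almost all of $E$. Balls from different families are regarded as different.

Let $B\in\mathcal B_i$ have radius $r$, and let $f=(f^1,\ldots,f^{n+1})$ be the map from the definition of thickness. Choose a rational $s\in[r/(2m'),r/m']$. By Fubini's theorem there is $\theta\in[0,1]^{n+1}$ such that
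\begin{equation}
\label{theta}
\int_B\Theta_i(\theta+f/s)\,d\mu\leq2^{-i}\mu(B).
\end{equation}
The Lipschitz map
$$
u_B=\big(f+s\theta,\ f^1\psi_{t(i)}(\theta+f/s)\big):X\to sG_{t(i)}
$$
is constant outside $B$. It satisfies $|u_B|\leq Cr$ and $|\nabla u_B|\leq2+2m'g_B$, where $g_B=\chi_B|\nabla\psi_{t(i)}|(\theta+f/s)$.

Assign to the balls distinct indices $j=j(B)$ with $(s_j,t_j)=(s,t(i))$. Let $u$ have the blocks $u_{j(B)}=u_B$, all other blocks being zero. Only finitely many of our balls have radius above a given positive number, so $u$ is a continuous map into $Y_n$. The function $2+2m'\sup_Bg_B$ is an upper gradient of $u$, and by \eqref{theta}
$$
\int_X\sup_Bg_B^{n+1}\,d\mu\leq\sum_i2^{-i}\mu(X)<\infty.
$$
Thus $u\in N^{1,p}(X,Y_n)$ for all $p\leq n+1$. By \eqref{theta} there are also Borel sets $H_i$ with $\mu(H_i)\leq2^{-i}\mu(X)$ such that
\begin{equation}
\label{graph}
u_B=(f+s\theta,f^1)\quad\text{on $X\setminus H_i$, for every $B\in\mathcal B_i$.}
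\end{equation}

\smallskip
{\em Step 2. The obstruction.} Suppose that $u$ can be approximated by Lipschitz maps into $Y_n$, for some isometric embedding. By Lemma~\ref{figiel}, there are $v\in\lip(X,Y_n)$ for which $u-v:X\to c_0$ has an upper gradient of arbitrarily small $L^p$ norm.

Let $\eps=1/(20m')$. By \eqref{pointwise} and the weak type estimate, we can fix $v$ and a measurable set $A$ such that every block of $u-v$ is $\eps$-Lipschitz on $A$ in the Euclidean norm, and $\mu(X\setminus A)$ is less than the outer measure of $E$. Shrinking $A$ slightly, we may assume that it is disjoint from $H_i$ for all large $i$. There is a density point $x_0$ of $A$ that lies in a ball of each family $\mathcal B_i$.

Take $i$ large and $x_0\in B\in\mathcal B_i$. Let $r,f,s$ be the data of $B$, and write $v_{j(B)}=(\xi,\eta)$. The map $(\xi-f,\eta-f^1)$ is Lipschitz on $X$ with a constant independent of $i$. By \eqref{graph} it is $\eps$-Lipschitz on $A$. Hence \eqref{dense} gives
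\begin{equation}
\label{osc}
\operatorname*{osc}_B\,(\xi-f,\eta-f^1)\leq2\eps r+o(r)\leq3\eps r.
\end{equation}
In particular a translate of $\xi$ is within $r/m$ of $f$ on $B$. It is also $k_i$-Lipschitz, since $i$ is large. By thickness, the $r/k_i$-neighborhood of $\xi(B)$ contains a ball of radius $r/m\geq(n+1)s$. This ball contains two points of $s\Z^{n+1}$ whose first coordinates differ by $s$.

Since $r/k_i<st(i)$, there are $x',x''\in B$ such that $\xi(x')$ and $\xi(x'')$ are at distance less than $st(i)$ from these two points. As $(\xi,\eta)$ takes values in $sG_{t(i)}$, we get $\eta(x')=\eta(x'')=0$. Therefore
$$
\operatorname*{osc}_B\,(\xi^1-\eta)\geq(1-2t(i))s\geq\frac{2r}{5m'}=8\eps r.
$$
By \eqref{osc} this oscillation is at most $6\eps r$. The contradiction completes the proof.
\end{proof}

\begin{remark}
\label{compact}
For a given $X$, and with the embedding into $c_0$, the target can be made compact. Send the unused blocks to zero. In the block $j=j(B)$, truncate every coordinate at $\pm s_j(M_j+\frac12)$, where $M_j=\lceil\sup|u_B|/s_j\rceil$. This is a $1$-Lipschitz retraction of $Y_n$ onto a compact subset that contains $u(X)$. The retract inherits the first two properties in Theorem~\ref{necessity}.
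\end{remark}

\subsection{Construction of $X$ and lack of density for $p>n$}
\label{filling}

The space below is a concrete version of a uniformized hyperbolic filling of a cube, compare \cite{BBS}. We verify the properties that we need directly.

Let $\nu\geq2$, $\beta>\nu$ and $Q=[-1,1]^\nu$. For a dyadic cube $q\subset Q$ of side $\ell(q)\leq1$, let $\Gamma_q$ be the union of the edges of the cube $q\times[\ell(q),2\ell(q)]$. Put
$$
\Gamma=\bigcup_q\Gamma_q,\qquad X=\Gamma\cup(Q\times\{0\})\subset\R^{\nu+1},\qquad d\mu=t^{\beta-1}\,d\mathcal H^1|_\Gamma,
$$
where $t$ is the last coordinate. With the Euclidean metric, $X$ is compact.

\begin{lemma}
\label{PI}
The measure $\mu$ is doubling, $X$ supports the $1$-Poincar\'e inequality, $\dim_\mu X=1$, and $\dim_NX=\nu$.
\end{lemma}

\begin{proof}
Let $T_q=\bigcup_{q'\subset q}\Gamma_{q'}$. Since $\beta>\nu$, we have $\mu(T_q)\approx\mu(\Gamma_q)\approx\ell(q)^\beta$. Thus a ball of radius $r\leq\diam X$ centered at height $t$ has measure comparable to $r\max\{r,t\}^{\beta-1}$, and $\mu$ is doubling.

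The measure is carried by countably many segments, so $\dim_\mu X=1$. Since $X$ contains $Q$, we have $\dim_NX\geq\nu$. For the reverse inequality we use (T1)--(T3) with $\nu$ in place of $n$. By (T2), the set $X\cap\{t\leq s\}$ is of type $(s,Cs)$. The set $X\cap\{t>s\}$ lies in the $1$-skeleton of a grid of mesh comparable to $s$, so it is of type $(cs,s/3)$, where $c\leq1/3$. By (T3), $X$ is of type $(cs,Cs)$.

Let $g$ be an upper gradient of $f$. The oscillation of $f$ on $\Gamma_q$ is at most
$$
I_q=\int_{\Gamma_q}g\,d\mathcal H^1\approx\ell(q)^{1-\beta}\int_{\Gamma_q}g\,d\mu.
$$
The sets $\Gamma_q$ have bounded overlap. Also $\Gamma_q$ meets $\Gamma_{q'}$ if $q'$ is the parent of $q$ or an adjacent cube of the same size. Let $f_q$ be a value of $f$ on $\Gamma_q$. Summing along chains of ancestors, we get
$$
\int_{T_q}|f-f_q|\,d\mu\leq\sum_{q'\subset q}I_{q'}\mu(T_{q'})\leq C\ell(q)\int_{T_q}g\,d\mu.
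$$
Consider a ball of radius $r\leq\diam X$ centered at height $t$. If $r\geq t/100$, it is covered, up to a null set, by boundedly many sets $T_q$ with $\ell(q)\approx r$ for which the union of the $\Gamma_q$ is connected. The numbers $f_q$ then differ by at most the sum of the corresponding $I_q$, and the Poincar\'e inequality follows. If $r<t/100$, the ball is a segment or a union of boundedly many segments with a common endpoint. On it $\mu$ is comparable to a multiple of the length, so the inequality is immediate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{range}]
Take $\nu=n+1$. Since $p>n$, we can choose $\beta$ with
$$
\max\{n+1,p\}<\beta<p+1.
$$
Let $b=(1/4,\ldots,1/4)\in\R^{n+1}$. A point $(x,t)\in\Gamma_q$ has a coordinate $x_i\in\ell(q)\Z$, while $\ell(q)/4\leq t/4\leq\ell(q)/2$. Hence $|x-tb|\geq t/4$, and so $|x-tb|\geq c|(x,t)|$ on $X$. Define
$$
u(x,t)=\frac{x-tb}{|x-tb|}\in\Sph^n,
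$$
with any value at the origin. This map is locally Lipschitz away from the origin. The function $C/|(x,t)|$ is an upper gradient of $u$, because its integral is infinite along every nonconstant curve through the origin. It belongs to $L^p$, since $\mu(B(0,r))\approx r^\beta$ and $\beta>p$. Thus $u\in N^{1,p}(X,\Sph^n)$.

Let $v\in\lip(X,\Sph^n)$ and let $g$ be an upper gradient of $f=u-v$. For $0<a\leq1$, let $e_k(a)$ be the sum of $\int_{\Gamma_q}g^p\,d\mu$ over the cubes $q$ of side $2^{-k}$ that meet $\partial(aQ)$. Each such cube is counted for an interval of $a$ of length at most $2^{-k}$, so
$$
\int_0^1e_k(a)\,da\leq C2^{-k}\|g\|_p^p.
$$
By H\"older's inequality, $I_q\leq C\ell(q)^{1-\beta/p}(\int_{\Gamma_q}g^p\,d\mu)^{1/p}$. Following a nested sequence of dyadic cubes down to a point of $\partial(aQ)$, where $f$ is continuous, we obtain
$$
\sup_{x\in\partial(aQ)}|f(x,0)|\leq C\|f\|_p+C\sum_{k\geq0}2^{-k(1-\beta/p)}e_k(a)^{1/p}.
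$$
The integral of the sum over $a\in(0,1]$ is at most $C\|g\|_p\sum_k2^{-k(p+1-\beta)/p}$, and this series converges. Hence for some $a$
$$
\sup_{x\in\partial(aQ)}\Big|\frac x{|x|}-v(x,0)\Big|\leq C(\|f\|_p+\|g\|_p).
$$
The map $v(\cdot,0):\partial(aQ)\to\Sph^n$ extends continuously to $aQ$, so it is not homotopic to $x/|x|$. The left hand side is therefore at least $1$. Thus $\|u-v\|_{N^{1,p}}\geq1/C$ for every $v\in\lip(X,\Sph^n)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} F. Bethuel, The approximation problem for Sobolev maps between two manifolds. {\em Acta Math.} 167 (1991), 153--206.

\bibitem{BZ} F. Bethuel, X. Zheng, Density of smooth functions between two manifolds in Sobolev spaces. {\em J. Funct. Anal.} 80 (1988), 60--75.

\bibitem{BBS} A. Bj\"orn, J. Bj\"orn, N. Shanmugalingam, Extension and trace results for doubling metric measure spaces and their hyperbolic fillings. {\em J. Math. Pures Appl.} 159 (2022), 196--249.

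\bibitem{BS} E. Bru\`e, D. Semola, Constancy of the dimension for $RCD(K,N)$ spaces via regularity of Lagrangian flows. {\em Comm. Pure Appl. Math.} 73 (2020), 1141--1204.

\bibitem{BL} S. Buyalo, N. Lebedeva, Dimensions of locally and asymptotically self-similar spaces. {\em St. Petersburg Math. J.} 19 (2008), 45--65.

\bibitem{DHLT} N. DeJarnette, P. Haj\l{}asz, A. Lukyanenko, J. T. Tyson, On the lack of density of Lipschitz mappings in Sobolev spaces with Heisenberg target. {\em Conform. Geom. Dyn.} 18 (2014), 119--156.

\bibitem{FF} H. Federer, W. H. Fleming, Normal and integral currents. {\em Ann. of Math.} 72 (1960), 458--520.

\bibitem{Fi} T. Figiel, On nonlinear isometric embeddings of normed linear spaces. {\em Bull. Acad. Polon. Sci.} 16 (1968), 185--188.

\bibitem{H1} P. Haj\l{}asz, Approximation of Sobolev mappings. {\em Nonlinear Anal.} 22 (1994), 1579--1591.

\bibitem{H2} P. Haj\l{}asz, Density of Lipschitz mappings in the class of Sobolev mappings between metric spaces. {\em Math. Ann.} 343 (2009), 801--823.

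\bibitem{H3} P. Haj\l{}asz, Sobolev mappings: Lipschitz density is not an isometric invariant of the target. {\em Int. Math. Res. Not.} (2011); arXiv:1109.4614.

\bibitem{HS} P. Haj\l{}asz, A. Schikorra, Lipschitz homotopy and density of Lipschitz mappings in Sobolev spaces. {\em Ann. Acad. Sci. Fenn. Math.} 39 (2014), 593--604.

\bibitem{HaL} F. Hang, F. Lin, Topology of Sobolev mappings II. {\em Acta Math.} 191 (2003), 55--107.

\bibitem{HL} R. Hardt, F. Lin, Mappings minimizing the $L^p$ norm of the gradient. {\em Comm. Pure Appl. Math.} 40 (1987), 555--588.

\bibitem{HKST} J. Heinonen, P. Koskela, N. Shanmugalingam, J. T. Tyson, Sobolev classes of Banach space-valued functions and quasiconformal mappings. {\em J. Anal. Math.} 85 (2001), 87--139.

\bibitem{book} J. Heinonen, P. Koskela, N. Shanmugalingam, J. T. Tyson, {\em Sobolev spaces on metric measure spaces.} Cambridge University Press, 2015.

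\bibitem{HW} W. Hurewicz, H. Wallman, {\em Dimension theory.} Princeton University Press, 1941.

\bibitem{LS} U. Lang, T. Schlichenmaier, Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions. {\em Int. Math. Res. Not.} (2005), 3625--3655.

\bibitem{LR} E. Le Donne, T. Rajala, Assouad dimension, Nagata dimension, and uniformly close metric tangents. {\em Indiana Univ. Math. J.} 64 (2015), 21--54.

\bibitem{MN} A. Mondino, A. Naber, Structure theory of metric measure spaces with lower Ricci curvature bounds. {\em J. Eur. Math. Soc.} 21 (2019), 1809--1854.

\bibitem{Os} P. A. Ostrand, Dimension of metric spaces and Hilbert's problem 13. {\em Bull. Amer. Math. Soc.} 71 (1965), 619--622.

\bibitem{Ra} T. Rajala, Local Poincar\'e inequalities from stable curvature conditions on metric spaces. {\em Calc. Var. Partial Differential Equations} 44 (2012), 477--494.

\bibitem{SU} R. Schoen, K. Uhlenbeck, Boundary regularity and the Dirichlet problem for harmonic maps. {\em J. Differential Geom.} 18 (1983), 253--268.

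\bibitem{WY} S. Wenger, R. Young, Lipschitz extensions into jet space Carnot groups. {\em Math. Res. Lett.} 17 (2010), 1137--1149.

\bibitem{Zi} S. Zimmerman, Sobolev extensions of Lipschitz mappings into metric spaces. {\em Int. Math. Res. Not.} (2019); arXiv:1608.00857.

\end{thebibliography}

\end{document}
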